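\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\cT}{\mathcal T}

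\title{Sharp $s$-nice recurrence inside sets of nice recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each $s>2$, Farhangi constructed a set that is $t$-nicely recurrent exactly for $t\ge s$ and is not a van der Corput set. He conjectured that every set of nice recurrence contains a nested family of such sets.
We prove the recurrence assertions of this conjecture with no additional hypothesis: every set of nice recurrence contains a nested family realizing each exponent $s>2$ exactly.
We prove the whole conjecture, including the optimal spectral atom $(s-2)/(2s-2)$, for a class of sets that we call factorable.
This class contains the shifted primes, the values of intersective polynomials, polynomial images of IP-sets, difference sets and Hartman sequences.
The spectral assertion for an arbitrary set of nice recurrence remains open.
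\end{abstract}

\section{Introduction}

Throughout, a \emph{system} $(X,\mu,T)$ is an invertible probability-preserving system. For measurable $A\subseteq X$ we put
\[
 c_A(r)=\mu(A\cap T^{-r}A).
\]
Let $\T=\R/\Z$, with Haar measure $m_\T$, and let $\ee(t)=e^{2\pi it}$. We write $\widehat\sigma(r)=\int\ee(-rt)\,d\sigma(t)$ for a measure $\sigma$ on $\T$, and $\widehat w(t)=\sum_r w(r)\ee(rt)$ for a measure $w$ on $\Z$. All measures on $\Z$ in this paper are nonnegative and finitely supported.

\begin{definition}
Let $R\subseteq\N$.
\begin{enumerate}
\item For $s\ge2$, $R$ is a \textbf{set of $s$-nice recurrence} if it is infinite and $\limsup_{r\in R,\,r\to\infty}c_A(r)\ge\mu(A)^s$ for all systems and all $A$. When $s=2$ we speak of \textbf{nice recurrence}.
\item The \textbf{exponent} $\ex(R)$ is the least $s\ge2$ for which $R$ is $s$-nicely recurrent, and $\ex(R)=\infty$ if there is none. Thus $R$ is $t$-nicely recurrent exactly when $t\ge\ex(R)$.
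\item $R$ is a \textbf{van der Corput (vdC) set} if no probability measure on $\T$ with an atom at $0$ has Fourier coefficients vanishing on $R$.
\end{enumerate}
\end{definition}

Bourgain \cite{Bourgain} found a set of recurrence that is not vdC, and Mountakis \cite{Mountakis} found one that is strongly recurrent. Forrest \cite{Forrest} gave the first sets with $2<\ex(R)<\infty$. Farhangi \cite[Theorem 1.2]{Far} sharpened these results. For each $s>2$ he built a set of exponent $s$, and a probability measure whose Fourier coefficients vanish on that set and whose atom at zero has mass
\[
 \beta_s=\frac{s-2}{2(s-1)}.
\]
He also showed that no larger atom is compatible with $s$-nice recurrence \cite[Theorem 1.3]{Far}. His sets are defined by prescribing residues modulo many primes, so the construction need not fit inside a given set. He conjectured that such examples nevertheless occur wherever they possibly could.

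\begin{conjecture}[{\cite[Conjecture 5.1]{Far}}]\label{conj}
Every set of nice recurrence $R$ has subsets $R_s$, $s>2$, such that:
\begin{enumerate}[label=(\arabic*)]
\item $\ex(R_s)=s$;
\item some probability measure $\sigma_s$ on $\T$ satisfies $\widehat\sigma_s=0$ on $R_s$ and $\sigma_s(\{0\})=\beta_s$;
\item $R_s\subsetneq R_t$ whenever $2<t<s$.
\end{enumerate}
\end{conjecture}

According to \cite[Section 5]{Far}, an AI-generated manuscript, not fully verified, claims the conjecture for difference sets, Hartman sequences and certain polynomial images of IP-sets. We have not seen that manuscript. Griesmer had earlier proved hereditary separation theorems for other recurrence properties, under structural hypotheses on the ambient set. In \cite{Gri1} all of its translates are sets of recurrence, and in \cite{Gri2} it is a difference set.

Our first theorem establishes (1) and (3) in full generality.

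\begin{theorem}\label{thm:all}
Every set of nice recurrence $R$ has subsets $R_s$, $s>2$, with $\ex(R_s)=s$ and with $R_s\subsetneq R_t$ whenever $2<t<s$.
\end{theorem}

The hypothesis cannot be weakened, since a set containing $s$-nicely recurrent sets for all $s>2$ is nicely recurrent. For (2) we need more information about $R$.

\begin{definition}\label{def:factorable}
An \textbf{$\eps$-witness} for $R\subseteq\N$ is a symmetric probability measure $w$ on $R\cup(-R)$ with $\widehat w\ge-\eps$ on $\T$. We call $R$ \textbf{factorable} if for every $\eps>0$ it has an $\eps$-witness $w$ such that $\|\widehat w-\widehat{w'}\|_\infty\le\eps$ for some finite convex combination
\begin{equation}\label{eq:mixture}
 w'=\sum_i\lambda_i\,u_i*v_i,
\end{equation}
where $u_i,v_i$ are probability measures on $\Z$ whose atoms all have mass at most $\eps$.
\end{definition}

Nice recurrence is equivalent to the existence of $\eps$-witnesses for all $\eps>0$ (Lemma~\ref{lem:witness}). The extra requirement is the approximation by \eqref{eq:mixture}, in which $u_i,v_i$ may be supported anywhere in $\Z$.

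\begin{theorem}\label{thm:factorable}
Conjecture~\ref{conj} holds, with all three conclusions, for every factorable set $R$.
\end{theorem}

\begin{corollary}\label{cor:examples}
Conjecture~\ref{conj} holds for every $R\subseteq\N$ satisfying one of the following conditions.
\begin{enumerate}[label=(\alph*)]
\item $R\supseteq(E-E)\cap\N$ for arbitrarily large finite sets $E\subseteq\Z$.
\item For each $q\in\N$ there is a sequence $(r_i)$ in $R\cap q\N$ such that $(r_it)$ is uniformly distributed modulo $1$ for every irrational $t$.
\item $R$ contains a Hartman sequence $(r_i)$, so that $N^{-1}\sum_{i\le N}\ee(r_it)\to0$ for all $t\in\T\setminus\{0\}$.
\item $R\supseteq\{|p(n)|:n\in I\}\setminus\{0\}$ for an IP-set $I\subseteq\N$ and a nonzero $p\in x\Z[x]$.
\end{enumerate}
\end{corollary}

Condition (b) is the criterion of Kamae and Mend\`es France \cite{KMF}. By the equidistribution theorems of Weyl and Vinogradov, it holds for the absolute values of any nonconstant integer polynomial with a root modulo every $q$, and for the primes shifted by $1$ or by $-1$. The case $R=\N$ of Theorem~\ref{thm:factorable} recovers the main theorem of \cite{Far}.

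Both proofs begin by labelling finitely many elements of $R$ with points of a Boolean cube, using random frequencies. Averaging $c_A$ over each label gives, up to a small error, a nonnegative positive-definite function on the cube. For general $R$ this is all we know, and the Frankl--R\"odl argument of \cite{Far} is unavailable. We use instead the two-constants theorem of complex analysis, applied along a tree, and we reach each exponent exactly by an intermediate value argument. For factorable $R$ the function on the cube is close to an average of convolutions of $[0,1]$-valued functions. Reverse hypercontractivity then gives the sharp exponent directly.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:model} recalls two tools from \cite{Far} and constructs the Boolean model. Theorem~\ref{thm:all} is proved in Section~\ref{sec:exponent}, Theorem~\ref{thm:factorable} in Section~\ref{sec:spectral}, and Corollary~\ref{cor:examples} in Section~\ref{sec:examples}. Section~\ref{sec:questions} describes what is left open.

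\section{A Boolean model inside a set of nice recurrence}\label{sec:model}

We write $a=\mu(A)$. By the spectral theorem, $c_A=\widehat\sigma_A$ for a symmetric positive measure $\sigma_A$ on $\T$ of total mass $a$, and $\sigma_A(\{0\})\ge a^2$.

\subsection{Gaussian tails and separated Riesz products}

The next two lemmas are minor variants of \cite[Proposition 4.1 and Lemmas 3.1--3.2]{Far}.

\begin{lemma}\label{lem:gauss}
Let $0<\alpha<1$. If a symmetric probability measure $\nu$ on $\T$ satisfies $\widehat\nu\le-\alpha$ on $S\subseteq\N$, then $\ex(S)\ge2/(1-\alpha)$.
\end{lemma}

\begin{proof}
Let $(Y_n)$ be the centered stationary Gaussian process with covariance $\widehat\nu$, and let $A=\{Y_0>y\}$. For $r\in S$ the variance of $Y_0+Y_r$ is at most $2(1-\alpha)$. Hence
\[
 c_A(r)\le\mathbb P(Y_0+Y_r>2y)\le\exp\bigl(-y^2/(1-\alpha)\bigr).
\]
Since $\mu(A)=\exp(-(\frac12+o(1))y^2)$ as $y\to\infty$, the claim follows.
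\end{proof}

A \emph{polynomial density} is a nonnegative even trigonometric polynomial of mean one.

\begin{lemma}\label{lem:riesz}
\begin{enumerate}[label=(\alph*)]
\item Let $\nu$ be a symmetric probability measure on $\T$, let $D\subseteq\N$ be finite, and let $0\le\gamma<1$. There is a polynomial density $P$ with $\widehat P=\gamma\widehat\nu$ on $D$.
\item Suppose that positive integers $L_j,H_j$ satisfy
\begin{equation}\label{eq:scales}
 H_j>2\sum_{i<j}L_iH_i\qquad(j\ge1).
\end{equation}
For any polynomial densities $P_j$ of degree at most $L_j$, there is a symmetric probability measure $\nu$ with $\widehat\nu(H_jr)=\widehat P_j(r)$ for all $j$ and all $|r|\le L_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $K_L$ be the Fej\'er kernel of degree $L\ge\max D$, and put
\[
 P(t)=1-\gamma+\gamma(\nu*K_L)(t)+\frac{\gamma}{L+1}\sum_{r\in D\cup(-D)}|r|\,\widehat\nu(r)\ee(rt).
\]
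This has mean one and the required coefficients. The last term tends to zero uniformly, so $P\ge0$ for large $L$.

(b) By \eqref{eq:scales}, an integer has at most one finite expansion $\sum e_jH_j$ with $|e_j|\le L_j$. Thus $\prod_{i\le J}P_i(H_it)$ is an even probability density whose coefficient at $H_jr$ is $\widehat P_j(r)$ once $J\ge j$. Take a weak limit point.
\end{proof}

\subsection{Witnesses}

The following is the dual form of the positive-definite characterization of nice recurrence in \cite[Theorem 2.2]{FRM}; see also \cite[Lemma 2]{Chapman}.

\begin{lemma}\label{lem:witness}
A set $R$ is nicely recurrent if and only if it has an $\eps$-witness for every $\eps>0$. Every atom of an $\eps$-witness has mass at most $\eps$.
\end{lemma}

\begin{proof}
If $w$ is an $\eps$-witness, then $\widehat w+\eps$ is nonnegative and has mean $\eps$, because $w(0)=0$. Its Fourier coefficients are therefore at most $\eps$, which bounds the atoms. Also
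\[
 \sum_rw(r)c_A(r)=\int\widehat w\,d\sigma_A\ge a^2-\eps.
\]
Letting $\eps\to0$ gives nice recurrence, since any fixed finite set has weight $O(\eps)$.

Conversely, suppose that $R$ is nonempty and has no $\eps$-witness, where $\eps<1$. The functions $\widehat w$, for symmetric probability measures $w$ on $R\cup(-R)$, form a convex subset of $C(\T,\R)$. It is disjoint from the open convex set $\{h:\min h>-\eps\}$. The Hahn--Banach theorem gives a probability measure $\nu$ with $\int\cos(2\pi rt)\,d\nu\le-\eps$ for all $r\in R$. Symmetrizing $\nu$ and applying Lemma~\ref{lem:gauss} gives $\ex(R)>2$.
\end{proof}

For $H\in\N$ put $R/H=\{r\in\N:Hr\in R\}$.

\begin{lemma}\label{lem:divide}
If $R$ is nicely recurrent, so is $R/H$. If $R$ is factorable, so is $R/H$.
\end{lemma}

\begin{proof}
For a measure $u$ on $\Z$ let $u^H(r)=u(Hr)$. Then
\[
 \widehat{u^H}(Ht)=\frac1H\sum_{h=0}^{H-1}\widehat u(t+h/H).
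\]
If $w$ is an $\eps$-witness for $R$, it follows that $\widehat{w^H}\ge-\eps$ and that $w^H$ has mass at least $1/H-\eps$. For small $\eps$, its normalization is an $O_H(\eps)$-witness for $R/H$.

If $w'$ is as in Definition~\ref{def:factorable}, the same identity gives $\|\widehat{w^H}-\widehat{w'^H}\|_\infty\le\eps$. Moreover,
\[
 w'^H=\sum_i\lambda_i\sum_{h=0}^{H-1}u_{i,h}*v_{i,h},\qquad
 u_{i,h}(y)=u_i(Hy+h),\quad v_{i,h}(y)=v_i(Hy-h).
\]
Delete the terms in which one factor has mass less than $\sqrt\eps$. This removes total mass at most $2\sqrt\eps$. After normalization, the remaining factors have atoms at most $\sqrt\eps$. Normalizing the remaining sum verifies Definition~\ref{def:factorable} for $R/H$ with error $O_H(\sqrt\eps)$.
\end{proof}

\subsection{Labelling by a cube}

Let $Q_n=\{-1,1\}^n$, a group under coordinatewise multiplication. For functions on $Q_n$ we write
\[
 \overline F=2^{-n}\sum_kF(k),\qquad (F*G)(k)=2^{-n}\sum_{k'}F(k')G(kk').
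\]
The \emph{Walsh coefficients} of $F$ are its coefficients as a multilinear polynomial in $k_1,\dots,k_n$. Let $\langle k\rangle\in\{0,\frac12\}^n\subseteq\T^n$ be the point with $\ee(\langle k\rangle_l)=k_l$. We use $\|\cdot\|$ for the distance to $0$ in $\T$.

\begin{proposition}[Boolean model]\label{prop:model}
Let $R$ be nicely recurrent, and let $n\in\N$, $0<\eta<1/8$ and $\delta>0$. There are $\theta\in\T^n$ and nonempty finite sets $D(k)\subseteq R$, $k\in Q_n$, with
\begin{equation}\label{eq:labels}
 \|r\theta_l-\langle k\rangle_l\|\le\eta\qquad(r\in D(k),\ 1\le l\le n),
\end{equation}
such that for every system and every $A$ there is a function $C:Q_n\to[0,\infty)$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $C(k)\le\max_{r\in D(k)}c_A(r)+\delta$ for every $k$.
\item The Walsh coefficients of $C$ are nonnegative, and $\overline C\ge a^2$.
\end{enumerate}
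If $R$ is factorable, we can also arrange the following.
\begin{enumerate}[label=(\alph*),start=3]
\item There is a random pair of functions $F,G:Q_n\to[0,1]$ with $|C(k)-\E(F*G)(k)|\le\delta$ for every $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a smooth even probability density $\varphi$ on $\T^n$ supported in $[-\eta/2,\eta/2]^n$, and put $\Phi=\varphi*\varphi$. Then $0\le\widehat\Phi\le|\widehat\varphi|$ and $\sum_\xi\widehat\Phi(\xi)=\Phi(0)$. Implied constants in this proof depend only on $n$ and $\varphi$.

Let $w$ be an $\eps$-witness for $R$, with $\eps$ small. In the factorable case, take it together with $w'$ as in Definition~\ref{def:factorable}.

\emph{Choice of $\theta$.}
For a probability measure $u$ on $\Z$ put
\[
 \Delta(u)=\sum_{\xi\in\Z^n\setminus\{0\}}|\widehat\varphi(\xi)|\,|\widehat u(\xi\cdot\theta)|.
\]
Fourier expansion gives, for all $\zeta\in\T^n$ and both $g=\varphi$ and $g=\Phi$,
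\begin{equation}\label{eq:equi}
 \Bigl|\sum_yu(y)g(y\theta-\zeta)-1\Bigr|\le\Delta(u).
\end{equation}
If $\theta$ is uniformly random and $\xi\ne0$, then $\xi\cdot\theta$ is uniform on $\T$. If the atoms of $u$ are at most $\eps$, then $\|\widehat u\|_2\le\sqrt\eps$, so $\Delta(u)$ has expectation $O(\sqrt\eps)$. We can therefore fix $\theta$ with
\begin{equation}\label{eq:theta}
 \Delta(w)+\sum_i\lambda_i\bigl(\Delta(u_i)+\Delta(v_i)\bigr)=O(\sqrt\eps),
\end{equation}
the sum being present only in the factorable case. Let $D(k)$ consist of the positive integers in the support of $w$ that satisfy \eqref{eq:labels}. These sets are nonempty by \eqref{eq:equi} and the symmetry of $w$. They do not depend on the system.

\emph{Properties (a) and (b).}
Given $A$, define
\begin{equation}\label{eq:C0}
 C_0(k)=\sum_rw(r)\Phi(r\theta-\langle k\rangle)c_A(r)
 =\sum_{\xi\in\Z^n}\widehat\Phi(\xi)\prod_lk_l^{\xi_l}\int\widehat w(\xi\cdot\theta-t)\,d\sigma_A(t).
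\end{equation}
The first expression, \eqref{eq:equi} and the evenness of $c_A$ give
\[
 0\le C_0(k)\le\max_{r\in D(k)}c_A(r)+O(\sqrt\eps).
\]
In the second expression every integral is at least $-\eps$, and the one with $\xi=0$ is at least $a^2-\eps$. Thus every Walsh coefficient of $C_0$ is at least $-\eps\Phi(0)$, and the constant one is at least $a^2-\eps\Phi(0)$. The function
\[
 C(k)=C_0(k)+\eps\Phi(0)\prod_l(1+k_l)
\]
satisfies (b), and it satisfies (a) when $\eps$ is small enough.

\emph{Property (c).}
Define $C'$ by replacing $w$ with $w'$ in \eqref{eq:C0}. The second expression shows that $|C'-C_0|\le\eps\Phi(0)$. For $x\in X$ put
\[
 f_{i,x}(\zeta)=\sum_yu_i(y)1_A(T^{-y}x)\varphi(y\theta-\zeta),\qquad
 g_{i,x}(\zeta)=\sum_yv_i(y)1_A(T^{y}x)\varphi(y\theta-\zeta).
\]
Since $c_A(y+y')=\int1_A(T^{-y}x)1_A(T^{y'}x)\,d\mu(x)$ and $\Phi=\varphi*\varphi$, we have
\[
 C'(k)=\sum_i\lambda_i\int_X\int_{\T^n}f_{i,x}(\zeta)\,g_{i,x}(\langle k\rangle-\zeta)\,d\zeta\,d\mu(x).
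\]
Choose $(i,x,\zeta)$ at random with law $(\lambda_i)\otimes\mu\otimes m_{\T^n}$, and set
\[
 F_0(k)=f_{i,x}(\langle k\rangle+\zeta),\qquad G_0(k)=g_{i,x}(\langle k\rangle-\zeta).
\]
Replacing $\zeta$ by $\zeta+\langle k'\rangle$ in the integral and averaging over $k'$ gives $C'=\E(F_0*G_0)$.

Both $F_0$ and $G_0$ lie between $0$ and $\|\varphi\|_\infty$. By \eqref{eq:equi}, also $F_0\le1+\Delta(u_i)$ and $G_0\le1+\Delta(v_i)$. Take $F=\min(F_0,1)$ and $G=\min(G_0,1)$. By \eqref{eq:theta}, this truncation changes $\E(F_0*G_0)$ by $O(\sqrt\eps)$. Thus (c) holds for small $\eps$.
\end{proof}

\section{The exact recurrence exponent inside an arbitrary set}\label{sec:exponent}

We construct an increasing family of subsets of $R$ along which the quantity
\[
 \kappa(S)=\frac1{\ex(S)-1}\in[0,1]
\]
moves continuously from $0$ towards $1$. Note that $\kappa$ is monotone and vanishes on finite sets.

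\subsection{Subadditivity from Cartesian products}

The next lemma is a quantitative form of a product argument of Forrest \cite[Proposition 2.3]{Forrest}.

\begin{lemma}\label{lem:subadd}
For all $S,S'\subseteq\N$ we have $\kappa(S\cup S')\le\kappa(S)+\kappa(S')$.
\end{lemma}

\begin{proof}
Call $\lambda>0$ admissible for $S$ if there is a set $A$ with $0<a<1$ and $c_A(r)\le a^{1+1/\lambda}$ for all but finitely many $r\in S$. Every $\lambda\ge1$ is admissible, by a Bernoulli shift. It follows from the definition of $\ex$ that $\kappa(S)$ is the infimum of the admissible $\lambda$.

Let $\lambda,\lambda'$ be admissible for $S,S'$, with corresponding sets $A,B$ of measures $a,b$. For large $L$ put $i=\lceil\lambda L/\log(1/a)\rceil$ and $j=\lceil\lambda'L/\log(1/b)\rceil$. In the product system, $A^i\times B^j$ has measure $a^ib^j\ge ab\,e^{-(\lambda+\lambda')L}$. For all but finitely many $r\in S\cup S'$, its correlation is at most
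\[
 a^ib^j\max(a^{i/\lambda},b^{j/\lambda'})\le a^ib^je^{-L}.
\]
Taking $L$ large shows that every number greater than $\lambda+\lambda'$ is admissible for $S\cup S'$.
\end{proof}

\subsection{A polynomial inequality on a tree}

For $h\ge1$ let $\eta_h=2^{-h-2}$ and $I_h=[-1,-1+\eta_h]$. Let $\omega_h\in(0,1)$ be the harmonic measure of the slit $I_h$, seen from $0$ in the unit disc with this slit removed. The two-constants theorem \cite[Theorem 4.3.7]{Ransford} says that a polynomial $q$ with $|q|\le M$ on the closed unit disc satisfies
\begin{equation}\label{eq:twoconstants}
 \max_{I_h}|q|\ge M\bigl(|q(0)|/M\bigr)^{1/\omega_h}.
\end{equation}
Estimates of this kind are familiar from Littlewood-type problems; see \cite{BEK}.

Put $m_h=\lceil2/\omega_h\rceil$ for $h\ge2$. A \emph{node} of depth $|\bv|=h\ge1$ is a word $\bv=(i_1,\dots,i_h)$ with $i_1\in\N$ and $1\le i_g\le m_g$ for $2\le g\le h$. We write $\bu\preceq\bv$ if the node $\bu$ is an initial segment of $\bv$, allowing equality. Let $\cT(m,j)$ be the finite set of nodes with $i_1\le m$ and depth at most $j$.

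\begin{lemma}\label{lem:tree}
Let $\Psi$ be a polynomial with nonnegative coefficients in variables $z_\bu$, $\bu\in\cT(m,j)$, with $\Psi(\mathbf0)>0$. There are a node $\bv\in\cT(m,j)$ of depth $j$ and a point $z\in[-1,1]^{\cT(m,j)}$ such that $z_\bu\in I_{|\bu|}$ for all $\bu\preceq\bv$, and
\[
 |\Psi(z)|\ge\Psi(\mathbf0)\bigl(\Psi(\mathbf0)/\Psi(\mathbf1)\bigr)^{2/(\omega_1m)}.
\]
\end{lemma}

\begin{proof}
We prove a more general claim by downward induction on $h=j,\dots,1$. Suppose that the variables are indexed by $m$ nodes of depth $h$ and their descendants down to depth $j$, so that they form $m$ trees. The claim is that the conclusion holds with exponent $2/(\omega_hm)$, the condition $z_\bu\in I_{|\bu|}$ being imposed along one root-to-leaf path of this forest.

Let $p_i$ be the value of $\Psi$ when the variables of the first $i$ trees are $1$ and all others are $0$. Then $\Psi(\mathbf0)=p_0\le\dots\le p_m=\Psi(\mathbf1)$. So for some $i$,
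\[
 \rho:=p_{i-1}/p_i\ge\bigl(\Psi(\mathbf0)/\Psi(\mathbf1)\bigr)^{1/m}.
\]
Set the variables of the trees before the $i$th to $1$, and those of the trees after it to $0$. Write the resulting polynomial as $\Theta(y,z')$, where $y$ is the variable at the root of the $i$th tree. It has nonnegative coefficients, with $\Theta(0,\mathbf0)=p_{i-1}$ and $\Theta(1,\mathbf1)=p_i$.

If $h<j$, apply the inductive hypothesis to $\Theta(0,\cdot)$. Its exponent $2/(\omega_{h+1}m_{h+1})$ is at most $1$, and $\Theta(0,\mathbf1)\le p_i$. We obtain a path and a point $z'$ with
\[
 |\Theta(0,z')|\ge p_{i-1}\rho=p_i\rho^2.
\]
If $h=j$, there are no variables $z'$, and $\Theta(0)=p_{i-1}\ge p_i\rho^2$ holds directly.

Since the coefficients are nonnegative, $|\Theta(y,z')|\le p_i$ for all complex $y$ with $|y|\le1$. By \eqref{eq:twoconstants}, there is $y\in I_h$ with $|\Theta(y,z')|\ge p_i\rho^{2/\omega_h}$. As $p_i\ge\Psi(\mathbf0)$, this proves the claim.
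\end{proof}

\subsection{Constructing the family}

Let $R$ be nicely recurrent. We construct blocks for $j=1,2,\dots$ in turn. At stage $j$ the numbers $L_i,H_i$ with $i<j$ are known, and we first choose $H_j$ satisfying \eqref{eq:scales}.

Put $N_j=j^2\eta_j^{-2}$. Take a cube $Q_n$ whose coordinates are divided into groups of size $N_j$, one group for each node of $\cT(j,j)$. For $k\in Q_n$ let $\bar k_\bu$ be the average of the coordinates in the group $\bu$. We say that $k$ is \emph{good at} $\bv$ if
\[
 \bar k_\bu\le-1+2\eta_{|\bu|}\qquad\text{for every }\bu\preceq\bv.
\]
By Lemma~\ref{lem:divide}, we may apply Proposition~\ref{prop:model} to $R/H_j$ with this $n$, with $\eta=\eta_j/(2\pi)$, and with $\delta=1/j$. For $\bv\in\cT(j,j)$ define
\[
 D_j(\bv)=\bigcup_{k\text{ good at }\bv}D(k).
\]
Thus $H_jD_j(\bv)\subseteq R$, and $D_j(\bv)\subseteq D_j(\bu)$ when $\bu\preceq\bv$.

Let $\nu$ be the average of the point masses at $\pm\theta_l$, with $l$ in the group $\bv$. By \eqref{eq:labels}, $\widehat\nu\le-1+3\eta_{|\bv|}$ on $D_j(\bv)$. Lemma~\ref{lem:riesz}(a), with $\gamma=1-\eta_{|\bv|}$, gives a polynomial density $P_{j,\bv}$ with
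\begin{equation}\label{eq:Pjv}
 \widehat P_{j,\bv}\le-1+2^{-|\bv|}\quad\text{on }D_j(\bv).
\end{equation}
Choose $L_j$ to exceed the degrees of these finitely many polynomials and all elements of the sets $D_j(\bv)$. This completes stage $j$.

For a node $\bv$, let $S(\bv)$ be the union of $H_jD_j(\bv)$ over all $j$ with $\bv\in\cT(j,j)$. Apply Lemma~\ref{lem:riesz}(b) with $P_j=P_{j,\bv}$ for these $j$ and $P_j=1$ for the others. By \eqref{eq:Pjv} and Lemma~\ref{lem:gauss}, $\ex(S(\bv))\ge2^{|\bv|+1}$. Hence
\begin{equation}\label{eq:small}
 \kappa(S(\bv))\le2^{-|\bv|}.
\end{equation}

Finally, attach a half-open interval $J_\bv$ to each node. Let $J_{(i)}=[i-1,i)$, and divide the interval of a node equally among its children. For real $x\ge0$ put
\[
 S_x=\bigcup_{j\ge1}\ \bigcup\bigl\{H_jD_j(\bv):\bv\in\cT(j,j),\ |\bv|=j,\ J_\bv\subseteq[0,x)\bigr\}.
\]
These subsets of $R$ increase with $x$, and $S_0=\emptyset$.

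\subsection{The intermediate value argument}

\begin{lemma}\label{lem:cont}
The function $x\mapsto\kappa(S_x)$ is continuous.
\end{lemma}

\begin{proof}
Suppose that $0<x'-x$ is at most the common length of the intervals of depth $h$. Then at most two nodes $\bu$ of depth $h$ have $J_\bu\cap[x,x')\ne\emptyset$. If $|\bv|\ge h$ and $J_\bv$ lies in $[0,x')$ but not in $[0,x)$, then one of these nodes satisfies $\bu\preceq\bv$. Apart from the finitely many elements coming from stages $j<h$, the set $S_{x'}\setminus S_x$ is therefore covered by at most two sets $S(\bu)$. Lemma~\ref{lem:subadd} and \eqref{eq:small} give
\[
 0\le\kappa(S_{x'})-\kappa(S_x)\le2^{1-h}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:large}
For every $m\in\N$ we have $\ex(S_m)\le2+2/(\omega_1m)$.
\end{lemma}

\begin{proof}
Put $\lambda=2/(\omega_1m)$. Fix a system, a set $A$ with $a>0$, and $j\ge m$. Let $C$ be the function supplied at stage $j$ by Proposition~\ref{prop:model} for the system $(X,\mu,T^{H_j})$. In particular $0\le C\le a+1/j\le2$.

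For $z\in[-1,1]^{\cT(m,j)}$, let $k\in Q_n$ be random with independent coordinates. Give the coordinates in a group $\bu\in\cT(m,j)$ mean $z_\bu$, and give all other coordinates mean $0$. Define $\Psi(z)=\E\,C(k)$. By Proposition~\ref{prop:model}(b), $\Psi$ is a polynomial with nonnegative coefficients and $\Psi(\mathbf0)\ge a^2$. Also $0\le\Psi\le a+1/j$ on $[-1,1]^{\cT(m,j)}$. Lemma~\ref{lem:tree} gives $\bv$ and $z$ with
\[
 \Psi(z)\ge a^2\Bigl(\frac{a^2}{a+1/j}\Bigr)^{\lambda}.
\]

For each $\bu\preceq\bv$, the average $\bar k_\bu$ has mean at most $-1+\eta_{|\bu|}$ and variance at most $1/N_j$. By Chebyshev's inequality, $k$ fails to be good at $\bv$ with probability at most $j/(N_j\eta_j^2)=1/j$. So some $k$ that is good at $\bv$ has $C(k)\ge\Psi(z)-2/j$. Proposition~\ref{prop:model}(a) now yields
\[
 \max_{r\in H_jD_j(\bv)}c_A(r)\ge a^2\Bigl(\frac{a^2}{a+1/j}\Bigr)^{\lambda}-\frac3j.
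\]
Since $J_\bv\subseteq[0,m)$, the set $H_jD_j(\bv)$ lies in $S_m$. Its elements are at least $H_j$, which tends to infinity. The right side tends to $a^{2+\lambda}$ as $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The function $x\mapsto\kappa(S_x)$ is nondecreasing and vanishes at $0$. It is continuous by Lemma~\ref{lem:cont}, and it tends to $1$ by Lemma~\ref{lem:large}. For each $s>2$ choose $x(s)$ with $\kappa(S_{x(s)})=1/(s-1)$, and put $R_s=S_{x(s)}$. Then $\ex(R_s)=s$. If $2<t<s$, monotonicity forces $x(s)<x(t)$, so $R_s\subseteq R_t$. The inclusion is strict because the exponents differ.
\end{proof}

\section{The spectral construction and failure of the vdC property}\label{sec:spectral}

Write $\alpha_s=1-2/s$, so that $s=2/(1-\alpha_s)$ and $\beta_s=\alpha_s/(1+\alpha_s)$. The main step is the following finite statement.

\begin{proposition}\label{prop:block}
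Let $R$ be factorable, $s>2$ and $\eps>0$. There are a nonempty finite set $D\subseteq R$ and a polynomial density $P$ such that $\widehat P=-\alpha_s$ on $D$, and
\begin{equation}\label{eq:block}
 \max_{r\in D}c_A(r)\ge\mu(A)^s-\eps
\end{equation}
for every system and every $A$.
\end{proposition}

\subsection{Recurrence on two adjacent Hamming spheres}

On $L^2(Q_n)$, with normalized counting measure, let $\mathsf S_d$ average over the points at Hamming distance $d$. Let $\mathsf T_\rho$ multiply each Walsh monomial of degree $i$ by $\rho^i$. We use two known facts.

The first is Borell's reverse hypercontractive inequality in its two-function form \cite{Borell,MORSS}; see also \cite[Lemma A.2]{Far}. If $|\rho|<1$, $p=1-|\rho|$ and $F,G\ge0$, then $\langle F,\mathsf T_\rho G\rangle\ge\|F\|_p\|G\|_p$. For $[0,1]$-valued functions we have $F^p\ge F$ and $G^p\ge G$, so
\begin{equation}\label{eq:reverse}
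 \langle F,\mathsf T_\rho G\rangle\ge(\overline F\,\overline G)^{1/p}.
\end{equation}

The second is the operator comparison behind the density Frankl--R\"odl theorem of Benabbas, Hatami and Magen \cite[Chapter 7]{Benabbas}, in the form proved in \cite[Lemma A.4]{Far}. If $n\to\infty$ and $d/n$ stays in a compact subset of $(0,1)$, then in operator norm
\begin{equation}\label{eq:compare}
 \bigl\|\tfrac12(\mathsf S_d+\mathsf S_{d+1})-\mathsf T_{1-2d/n}\bigr\|=O\bigl(n^{-1}\log^2n\bigr).
\end{equation}

We begin the proof of Proposition~\ref{prop:block}. For large $n$, let $d$ be the least positive odd integer such that
\[
 \alpha':=\frac{2d+1-n}{n+1}>\alpha_s.
\]
Put $\rho=1-2d/n$ and $p=1-|\rho|$. As $n\to\infty$ we have $\rho\to-\alpha_s$, and hence $2/p\to s$. Let $U\subseteq Q_n$ consist of the points with $d$ or $d+1$ coordinates equal to $-1$. Apply Proposition~\ref{prop:model}, including (c), with $\delta=1/n$ and a number $\eta$ to be chosen later. Set
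\[
 D=\bigcup_{k\in U}D(k).
\]

Given $A$, take $C,F,G$ from that proposition. Averaging (c) over the cube and using (b) gives $\E(\overline F\,\overline G)\ge a^2-1/n$. The average of $F*G$ over the points with $d$ negative coordinates is $\langle F,\mathsf S_dG\rangle$, and likewise for $d+1$. Using (a), (c), \eqref{eq:compare}, \eqref{eq:reverse} and Jensen's inequality in turn, we obtain
\begin{align*}
 \max_{r\in D}c_A(r)
 &\ge\E\bigl\langle F,\tfrac12(\mathsf S_d+\mathsf S_{d+1})G\bigr\rangle-2/n\\
 &\ge\E\bigl[(\overline F\,\overline G)^{1/p}\bigr]-o(1)
 \ge(a^2-1/n)_+^{1/p}-o(1)=a^s-o(1).
\end{align*}
The errors tend to zero as $n\to\infty$, uniformly in the system, in $A$ and in $\eta$. Fix $n$ large enough that \eqref{eq:block} holds.

\subsection{An exact Fourier identity}

We now choose $\eta$ so that the polynomial $P$ exists. Put $\theta_{n+1}=\theta_1+\dots+\theta_n$ and $k_{n+1}=k_1\cdots k_n$. Since $d$ is odd, both spheres in $U$ satisfy the same identity:
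\begin{equation}\label{eq:sum}
 \sum_{l=1}^{n+1}k_l=n-2d-1=-\alpha'(n+1)\qquad(k\in U).
\end{equation}
For $r\in D(k)$ and $l\le n+1$, the point $r\theta_l$ is within $n\eta$ of $0$ if $k_l=1$, and within $n\eta$ of $1/2$ if $k_l=-1$. Thus $\cos(2\pi r\theta_l)$ is close to $k_l$. We remove the error by a signed measure of small norm, and then restore positivity.

Fix a smooth even function $\psi$ on $\R$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Assuming $n\eta<1/8$, define the even function
\[
 h(t)=(\cos2\pi t-1)\,\psi\Bigl(\frac{\|t\|}{n\eta}\Bigr)+(\cos2\pi t+1)\,\psi\Bigl(\frac{\|t-1/2\|}{n\eta}\Bigr).
\]
Then $|h|+|h'|=O(n\eta)$. By Cauchy--Schwarz and Parseval, $\sum_q|\widehat h(q)|=O(n\eta)$. Also
\begin{equation}\label{eq:exact}
 \cos(2\pi r\theta_l)-h(r\theta_l)=k_l\qquad(r\in D(k),\ l\le n+1).
\end{equation}
Define real symmetric measures on $\T$ by
\[
 \lambda=\frac1{\alpha'(n+1)}\sum_{l=1}^{n+1}\frac{\delta_{\theta_l}+\delta_{-\theta_l}}2,\qquad
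 \tau=\frac1{\alpha'(n+1)}\sum_{l=1}^{n+1}\sum_{q\in\Z}\widehat h(q)\,\delta_{q\theta_l}.
\]
The measure $\lambda$ is positive, with mass $1/\alpha'$. The total variation of $\tau$ is $\|\tau\|=O(n\eta/\alpha')$, whatever the value of $\theta$. By \eqref{eq:sum} and \eqref{eq:exact}, $\widehat\lambda-\widehat\tau=-1$ on $D$. In terms of the Jordan decomposition $\tau=\tau_+-\tau_-$, this says that
\[
 \widehat\lambda+\widehat\tau_-=-(1-\widehat\tau_+)\quad\text{on }D.
\]
If $\|\tau\|<1$, the symmetric positive measure
\[
 \lambda'=(\lambda+\tau_-)*\sum_{i\ge0}\tau_+^{*i}
\]
therefore satisfies
\[
 \widehat{\lambda'}=-1\text{ on }D,\qquad \|\lambda'\|\le\frac{1/\alpha'+\|\tau\|}{1-\|\tau\|}.
\]
Since $\alpha'>\alpha_s$, we can choose $\eta$, in terms of $n$ and $s$ alone, so that $\alpha_s\|\lambda'\|<1$. Apply Lemma~\ref{lem:riesz}(a) with $\nu=\lambda'/\|\lambda'\|$ and $\gamma=\alpha_s\|\lambda'\|$. This gives $P$ and completes the proof of Proposition~\ref{prop:block}.\qed

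\subsection{The measures \texorpdfstring{$\sigma_s$}{sigma sub s}}

We assemble the blocks into a nested family by the device of \cite[Section 5]{Far}.

\begin{proof}[Proof of Theorem~\ref{thm:factorable}]
Enumerate the rationals greater than $2$ as $s_1,s_2,\dots$. At stage $j$ choose $H_j$ satisfying \eqref{eq:scales}. The set $R/H_j$ is factorable by Lemma~\ref{lem:divide}. Apply Proposition~\ref{prop:block} to it with $s=s_j$ and $\eps=1/j$, obtaining $D_j$ and $P_j$. Let $L_j$ bound both $\max D_j$ and the degree of $P_j$. For real $s>2$ put
\[
 R_s=\bigcup_{j:\,s_j\ge s}H_jD_j\subseteq R.
\]

Applying \eqref{eq:block} to $T^{H_j}$ gives $\max_{r\in H_jD_j}c_A(r)\ge\mu(A)^{s_j}-1/j$. Let $j\to\infty$ along indices with $s_j\ge s$ and $s_j\to s$. This shows that $\ex(R_s)\le s$.

For $s_j\ge s$, the function $1+(\alpha_s/\alpha_{s_j})(P_j-1)$ is a polynomial density whose coefficients on $D_j$ equal $-\alpha_s$. Use these densities in Lemma~\ref{lem:riesz}(b), and use the constant $1$ for the other indices. We obtain a symmetric probability measure $\nu$ with $\widehat\nu=-\alpha_s$ on $R_s$. Lemma~\ref{lem:gauss} gives $\ex(R_s)\ge s$, which proves (1). The sets $R_s$ decrease with $s$ and have distinct exponents, which proves (3).

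We claim that $\gamma:=\nu(\{0\})$ is zero. Clearly $\gamma<1$. If $\gamma>0$, the probability measure $(\nu-\gamma\delta_0)/(1-\gamma)$ has coefficients $-(\alpha_s+\gamma)/(1-\gamma)<-\alpha_s$ on $R_s$. Lemma~\ref{lem:gauss} would then give $\ex(R_s)>s$, a contradiction. Consequently
\[
 \sigma_s=\frac{\alpha_s\delta_0+\nu}{1+\alpha_s}
\]
has $\widehat\sigma_s=0$ on $R_s$ and $\sigma_s(\{0\})=\beta_s$. This proves (2).
\end{proof}

\section{Examples of factorable sets}\label{sec:examples}

Nice recurrence is often proved by showing that averages or limits of powers of a unitary operator give an orthogonal projection. The next result shows that such a proof also yields factorability. We write $\check v(r)=v(-r)$.

\begin{proposition}\label{prop:projection}
Suppose that for every finite positive measure $\sigma$ on $\T$, the closed convex hull of $\{t\mapsto\ee(rt):r\in R\}$ in $L^2(\sigma)$ contains an indicator function. Then $R$ is factorable.
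\end{proposition}

\begin{proof}
Fix $\eps>0$. Let $\mathcal A\subseteq C(\T,\R)$ be the convex set of functions $\widehat w-\widehat{w'}$, where $w$ is a symmetric probability measure on $R\cup(-R)$, and $w'$ is a finite convex combination of measures $v*\check v$ with $v$ a probability measure whose atoms are at most $\eps$. Since $\widehat{w'}\ge0$, the bound $\|\widehat w-\widehat{w'}\|_\infty\le\eps$ makes $w$ an $\eps$-witness. So it suffices to show that $0$ lies in the uniform closure of $\mathcal A$.

If it does not, there is a real signed measure $\tau$ with $\int f\,d\tau\ge1$ for all $f\in\mathcal A$. Apply the hypothesis to $\sigma=|\tau|+m_\T$. We get probability measures $v_i$ on $R$ and a set $E\subseteq\T$ with $\widehat v_i\to1_E$ in $L^2(\sigma)$. Each $\widehat v_i$ has Haar integral zero, so $m_\T(E)=0$. Hence
\[
 \max_rv_i(r)\le\|\widehat v_i\|_{L^2(m_\T)}\longrightarrow0.
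\]
For large $i$, the function $\operatorname{Re}\widehat v_i-|\widehat v_i|^2$ therefore belongs to $\mathcal A$. But it tends to $1_E-1_E=0$ in $L^1(\sigma)$, which contradicts the choice of $\tau$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
By Theorem~\ref{thm:factorable}, it suffices to check that $R$ is factorable.

(a) Let $v$ be uniform on such a set $E$, with $|E|=M\ge2$. Put $w'=v*\check v$ and $w=(Mw'-\delta_0)/(M-1)$. Then $w$ is a symmetric probability measure on $R\cup(-R)$. Both $-\widehat w$ and $|\widehat w-\widehat{w'}|$ are at most $1/(M-1)$, and the atoms of $v$ are $1/M$. Let $M\to\infty$.

In the other cases we verify the hypothesis of Proposition~\ref{prop:projection}. Fix $\sigma$.

(b) For the sequence associated with $q$, the averages $N^{-1}\sum_{i\le N}\ee(r_it)$ tend to zero at irrational $t$ and equal $1$ on $q^{-1}\Z/\Z$. The limit superior of their squared $L^2(\sigma)$-distance from $1_{\mathbb Q/\Z}$ is therefore at most $4\sigma\bigl((\mathbb Q/\Z)\setminus(q^{-1}\Z/\Z)\bigr)$. This tends to zero along $q=j!$.

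(c) The averages converge to $1_{\{0\}}$ pointwise and boundedly, hence in $L^2(\sigma)$.

(d) We may assume that $p$ has positive leading coefficient. After passing to a sub-IP-set, we may also assume that the generators of $I$ tend to infinity. The theorem of Bergelson, Furstenberg and McCutcheon \cite{BFM} states that, for a unitary operator $V$ on a separable Hilbert space, the powers $V^{p(n)}$ converge weakly along a sub-IP-set of $I$ to an orthogonal projection. Take $V$ to be multiplication by $\ee(t)$ on $L^2(\sigma)$. The limit is a multiplication operator and a projection, so it is multiplication by some $1_E$. Thus $1_E$ lies in the weak closure of $\{\ee(rt):r\in R\}$, and hence in its closed convex hull.
\end{proof}

\section{Questions and future work}\label{sec:questions}

We have not proved part (2) of Conjecture~\ref{conj} for an arbitrary set of nice recurrence, and we do not claim that every such set is factorable. The method of Section~\ref{sec:exponent} cannot supply the missing part. Its lower bounds use only the nonnegativity of $c_A$, its positive definiteness and the atom of $\sigma_A$ at zero. But if $\sigma$ has an atom at zero and $\widehat\sigma$ vanishes on $S$, then $|\widehat\sigma|^2$ has all three properties and also vanishes on $S$.

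Factorability enters the proof of Theorem~\ref{thm:factorable} only through Proposition~\ref{prop:model}(c). Establishing that property for all sets of nice recurrence would therefore settle the conjecture. We do not know the answer even to the following weaker question.

\begin{question}
Does every set of nice recurrence contain a set of measurable recurrence that is not a vdC set?
\end{question}

\end{document}
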